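\documentclass[12pt]{amsproc}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title[Forks and synchronizing factors]{Forks of directed graphs and their synchronizing factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $O(G)$ conjecture of Ashley, Marcus and Tuncel and the bunchy factor conjecture of MacDonald extend the road colouring theorem to graphs whose out-degree is not constant. We prove both conjectures for graphs with at most four full forks over each bundle of parallel edges of the minimal right-resolving factor, the previously published bound being one. We also show that a graph has a proper synchronizing factor whenever the forks over some bundle carry more than two thirds of the stationary weight, and that every graph has a right resolver onto its maximal bunchy factor whose degree is at most four times a mixing time. Bundles with exactly two edges are allowed throughout. The general conjectures are not settled here.
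\end{abstract}

\maketitle

\section{Introduction}

A colouring of the edges of a directed graph can turn it into a deterministic automaton, and one may ask for a colouring under which the automaton forgets its initial state. For strongly connected aperiodic graphs of constant out-degree this is the road colouring problem of Adler, Goodwyn and Weiss \cite{AGW}, solved by Trahtman \cite{Tr}. For other graphs, colourings are replaced by \emph{right resolvers}. In their classification of one-sided Markov chains, Ashley, Marcus and Tuncel \cite{AMT} asked whether every strongly connected graph $G$ has a unique minimal synchronizing factor. This is the $O(G)$ conjecture.

MacDonald \cite{Mac} proposed a candidate route to it, the \emph{bunchy factor conjecture}. It says that the \emph{forks} of $G$ can all be removed by passing to a synchronizing factor, where a fork is a vertex at which different colourings have different effects. She proved both conjectures when the minimal right-resolving factor $M(G)$ is a cycle of bunches, and when there is at most one fork over each bundle of parallel edges of $M(G)$. Morrison \cite{Mor} weakened the second hypothesis to at most one \emph{full} fork over each bundle. He also proved the bunchy factor conjecture for bi-resolving graphs, adapting Kari's treatment of Eulerian graphs \cite{Kari}.

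These proofs construct one colouring and exhibit a stable pair for it, following the strategy of Culik, Karhum\"aki and Kari \cite{CKK}. We instead assume that no colouring has a stable pair, and compare all the colourings obtained by exchanging two fixed colours at some of the forks. Since only two colours are moved, the arguments apply to a bundle with two edges, where every recolouring of a fork changes both of them. Our main tool from the literature is Friedman's theorem on the weights of synchronizable sets \cite{Fr}.

Our aim is to prove the conjectures when each bundle has at most four full forks, and to show that in a minimal counterexample the forks carry at most two thirds of the weight over each bundle. This falls short of the conjectures themselves: graphs with many forks of small total weight remain untreated. For them we obtain only a bound on the degree.

Section 2 collects definitions and known results. In Section 3 we introduce switchings and show that two adjacent ones cannot both have degree two. In Section 4 we build a heavy synchronizable set by colouring the forks a few at a time, which gives the result on graphs with many forks (Theorem \ref{thm:many}). The bound on the degree is deduced in Section 5 (Theorem \ref{thm:degree}). Section 6 contains the proof of the conjectures for graphs with few forks (Theorem \ref{thm:few}), and Section 7 works out an example that lies outside the classes treated in \cite{Mac,Mor}.

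\section{Preliminaries}

All graphs are finite, directed and strongly connected, and have at least one edge. Loops and parallel edges are allowed, and isomorphic graphs are identified. The source and target of an edge or path $w$ are $s(w)$ and $t(w)$.

\subsection{Right resolvers}

A \emph{right resolver} $\Phi:G\to H$ is a surjective graph homomorphism that maps the edges leaving each vertex $u$ bijectively onto the edges leaving $\Phi(u)$. We then call $H$ a \emph{factor} of $G$. The \emph{fibre} over a vertex $I$ of $H$ is the set $V_I$ of vertices of $G$ that are mapped to $I$.

A \emph{word} is a finite path in $H$, possibly of length zero. For $u\in V_{s(w)}$, the word $w$ has a unique lift starting at $u$, and we write $u\cdot w$ for its endpoint. For $C\subseteq V_{t(w)}$ we put
\[Cw^{-1}=\{u\in V_{s(w)}\mid u\cdot w\in C\}.\]

A \emph{congruence} for $\Phi$ is an equivalence relation $\equiv$ on the vertices of $G$, with each class inside a fibre, such that $u\equiv v$ implies $u\cdot e\equiv v\cdot e$ for all edges $e$ leaving $\Phi(u)$. The quotient graph has the classes as vertices, and an edge $([u],e)$ from $[u]$ to $[u\cdot e]$ for each such $e$. The map $\Phi$ is the composition of two right resolvers $G\to G/{\equiv}\to H$.

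\begin{theorem}[\cite{AMT}, Theorem 3.2 and Corollary 3.3]\label{thm:M}
Among the factors of a graph $G$ there is a unique one, $M(G)$, that has no proper factor. All right resolvers $G\to M(G)$ have the same vertex map.
\end{theorem}

In particular, if $K$ is a factor of $G$ then $M(K)=M(G)$, and the vertex map from $G$ to $M(G)$ passes through $K$.

\begin{definition}
Let $\Phi:G\to H$ be a right resolver. A \emph{bundle} of $H$ is a pair $(I,J)$ of vertices with at least two edges from $I$ to $J$. A vertex $u\in V_I$ is a \emph{fork} over $(I,J)$ if the edges from $u$ to $V_J$ do not all have the same target. It is a \emph{full fork} if these targets are pairwise distinct. A graph $G$ is \emph{bunchy} if it has no forks over the bundles of $M(G)$.
\end{definition}

These notions depend only on the vertex map of $\Phi$.

\subsection{Stability and synchronizing factors}

Two vertices $u,v$ in the same fibre form a \emph{stable pair} for $\Phi$ if for every word $w$ starting at $\Phi(u)$ there is a word $w'$ with $u\cdot ww'=v\cdot ww'$. We say that $\Phi$ has \emph{trivial stability} if this only happens for $u=v$, and that $\Phi$ is a \emph{synchronizer} if it happens for all pairs in a common fibre. We write $H\leq_S G$, and call $H$ a \emph{synchronizing factor} of $G$, if there is a synchronizer $G\to H$. A graph is \emph{minimal} if it has no proper synchronizing factor.

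We use the following results of MacDonald; items (iii) and (iv) are also recorded in \cite[Section 3]{Mor}.

\begin{theorem}[\cite{Mac}]\label{thm:Mac}
Let $G$ be a graph.
\begin{enumerate}[(i)]
\item The stable pairs of a right resolver on $G$ form a congruence, and the quotient map is a synchronizer.
\item A composition of synchronizers is a synchronizer. If $\Psi:G\to K$ is a synchronizer and $\Theta:K\to H$ is a right resolver, then any two vertices in a fibre of $\Psi$ form a stable pair for $\Theta\circ\Psi$.
\item There is a unique maximal bunchy factor $B(G)$ of $G$. The graph $G$ has a bunchy synchronizing factor if and only if $B(G)\leq_S G$.
\item At most one minimal synchronizing factor of $G$ is bunchy.
\end{enumerate}
\end{theorem}

The \emph{bunchy factor conjecture} for $G$ is the statement $B(G)\leq_S G$. The \emph{$O(G)$ conjecture} for $G$ is the statement that $G$ has a unique minimal synchronizing factor. By (iii) and (iv), both hold for $G$ as soon as every minimal synchronizing factor of $G$ is bunchy. By (i), every right resolver on a minimal graph has trivial stability.

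\subsection{Minimal images and blocks}

The \emph{degree} $d$ of $\Phi:G\to H$ is the least size of a set $V_{s(w)}\cdot w$. It equals $1$ exactly when $\Phi$ is a synchronizer. A word $w$ attaining the minimum is \emph{minimal}, and $V_{s(w)}\cdot w$ is then a \emph{minimal image}. The $d$ sets $\{z\}w^{-1}$, with $z$ in this image, are the \emph{blocks} of $w$. A \emph{block} of $\Phi$ is a block of some minimal word.

The next lemma is standard, and we include its proof for completeness.

\begin{lemma}\label{lem:blocks}
Let $\Phi:G\to H$ be a right resolver.
\begin{enumerate}[(i)]
\item Words act injectively on minimal images and carry them to minimal images. Every vertex lies in a minimal image.
\item A minimal image and a block in the same fibre have exactly one common vertex.
\item A set that is mapped to a single vertex by some word is contained in a block.
\item If $C$ is a block, then the blocks are precisely the sets $Cw^{-1}$.
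\item Two vertices in a fibre form a stable pair if and only if no block contains exactly one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Every word containing a minimal word is minimal. This and strong connectedness give (i), and show that every vertex of $H$ is the source of a minimal word. Appending such a word gives (iii). If $U$ is a minimal image and $w$ is a minimal word, then $w$ maps $U$ bijectively onto $V_{s(w)}\cdot w$, which is (ii).

For (iv), let $C=\{z\}w_0^{-1}$ with $w_0$ minimal. The word $ww_0$ is minimal and has the same image as $w_0$, so $Cw^{-1}$ is a block. Conversely, let $C'=\{z'\}w_1^{-1}$ with $w_1$ minimal, and choose $w$ with $z'\cdot w\in C$. Then $C(w_1w)^{-1}$ is a block. It is also a union of blocks of $w_1$, including $C'$. By (ii) it equals $C'$.

Finally, distinct vertices of a minimal image cannot be merged, so a stable pair is merged by every minimal word. The converse holds because every word extends to a minimal word. This proves (v).
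\end{proof}

\subsection{Weights}

Let $\pi$ be the stationary distribution of the simple random walk on $G$. The \emph{weight} of a set $C\subseteq V_I$ is $\wt(C)=\pi(C)/\pi(V_I)$. For a real function $g$ on $V_I$ we put $\wt(g)=\sum_u \wt(\{u\})g(u)$. Weights depend only on the vertex map of $\Phi$.

Stationarity says that, for $C\subseteq V_J$,
\begin{equation}\label{eq:average}
\wt(C)=\sum_{t(e)=J}p_e\wt(Ce^{-1}),\qquad\text{where}\quad p_e=\frac{\pi(V_{s(e)})}{\pi(V_J)\,\mathrm{outdeg}(s(e))}.
\end{equation}
The numbers $p_e$ are positive and are equal on parallel edges. Taking $C=V_J$ shows that they add up to $1$.

The following is Friedman's theorem \cite{Fr}, in the setting of right resolvers.

\begin{lemma}\label{lem:Friedman}
Every block of a right resolver of degree $d$ has weight $1/d$.
\end{lemma}

\begin{proof}
By \eqref{eq:average}, the preimages of a block of largest weight again have largest weight. By Lemma \ref{lem:blocks}(iv), all blocks then have the same weight, and each fibre is a disjoint union of $d$ blocks.
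\end{proof}

\section{Switchings}

Fix a right resolver $\Phi:G\to H$ and two distinct edges $a,b$ of $H$ from $I$ to $J$. For $u\in V_I$ put $x_u=u\cdot a$ and $y_u=u\cdot b$, computed with respect to $\Phi$, and let
\[F=F(\Phi,a,b)=\{u\in V_I\mid x_u\neq y_u\}.\]

\begin{definition}
For $\eps\in\{1,-1\}^F$, the \emph{switching} $\Phi_\eps$ is the right resolver obtained from $\Phi$ by exchanging the labels $a$ and $b$ at each $u\in F$ with $\eps_u=-1$. Its degree is denoted by $d_\eps$. Two sign vectors are \emph{adjacent} if they differ at exactly one vertex. The triple $(\Phi,a,b)$ is \emph{rigid} if $F\neq\emptyset$ and every $\Phi_\eps$ has trivial stability.
\end{definition}

If $G$ is minimal, then every triple with $F\neq\emptyset$ is rigid.

\begin{remark}\label{rem:choose}
The labels on the edges from a vertex of $V_I$ to $V_J$ can be permuted at will. The labels $a,b$ can be put on edges with distinct targets exactly at the forks, and on edges with the same target exactly at the vertices that are not full forks. Hence, by changing $\Phi$ but not its vertex map, we can make $F$ equal to any set of forks over $(I,J)$ that contains all the full forks.
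\end{remark}

The first lemma is the criterion of Trahtman \cite{Tr} on minimal images that differ in one vertex, in the form used in \cite{Mac,Mor}.

\begin{lemma}\label{lem:two}
If $(\Phi,a,b)$ is rigid, then $d_\eps\geq2$ for all $\eps$.
\end{lemma}

\begin{proof}
Let $v\in F$, and let $U$ be a minimal image of $\Phi_\eps$ containing $v$. If $U\cap F=\{v\}$, then $U\cdot a$ and $U\cdot b$ are minimal images that differ only by the exchange of $x_v$ and $y_v$. By Lemma \ref{lem:blocks}(ii) and (v), these two vertices form a stable pair, which is excluded. So $U$ has a second vertex.
\end{proof}

\begin{proposition}\label{prop:adjacent}
Let $(\Phi,a,b)$ be rigid, and let $\eps,\eps'$ be adjacent. Then $d_\eps$ and $d_{\eps'}$ are not both equal to $2$.
\end{proposition}

\begin{proof}
Suppose that they are. If $\{u,p\}$ and $\{u,q\}$ are minimal images of $\Phi_\eps$, then a block contains $p$ if and only if it contains $q$, so $p=q$. Thus the minimal images partition the vertices of $G$ into pairs. Let $\sigma$ be the involution exchanging the two vertices of each pair. It has no fixed points and commutes with the action of words under $\Phi_\eps$. Define $\sigma'$ in the same way for $\Phi_{\eps'}$, and put $\rho=\sigma'\sigma$.

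Let $v$ be the vertex at which $\eps$ and $\eps'$ differ. We write $\cdot$ for the action under $\Phi_\eps$ and $*$ for the action under $\Phi_{\eps'}$. Then $u\cdot e=u*e$ for all edges $e$ whenever $u\neq v$. The orbit $O$ of $v$ under $\sigma$ and $\sigma'$ is an alternating cycle
\[v_0=v,\quad v_1=\sigma(v_0),\quad v_2=\sigma'(v_1),\quad\ldots,\quad v_{2n}=\sigma'(v_{2n-1})=v,\]
in which $v_i\neq v$ for $0<i<2n$. The permutation $\rho^n$ fixes $O$ pointwise.

Put $x=v\cdot a$ and $y=v*a$, so that $\{x,y\}=\{x_v,y_v\}$. We have
\[v_{2i+1}\cdot a=\sigma(v_{2i}\cdot a)\quad\text{and}\quad v_{2i+2}*a=\sigma'(v_{2i+1}*a)\qquad(0\leq i<n).\]
The two actions agree on $v_1,\ldots,v_{2n-1}$, and therefore $y=\rho^n(x)$.

If $p\notin O$, then the two actions agree on the whole orbit of $p$, so that $\rho^n(p)\cdot e=\rho^n(p\cdot e)$ for every edge $e$ leaving the image of $p$ in $H$. If $p\in O$, then $\rho^n(p)=p$. Consequently every word carries $(x,y)$ either to a pair of equal vertices or to a pair $(p,\rho^n(p))$. In the second case, a word leading $p$ to $v$ merges the pair, at the latest when $p$ first enters $O$. Hence $x,y$ form a stable pair for $\Phi_\eps$, a contradiction.
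\end{proof}

\section{Graphs with many forks}

In this section $(\Phi,a,b)$ is a rigid triple. We assign signs to the vertices of $F$ in stages, while enlarging a set that is synchronized by all remaining choices. Enlarging a synchronizable set by taking preimages is the method of \cite{Fr,Kari}; the new point is that each vertex that receives a sign contributes half of its weight.

Let $S\subseteq F$ and $\eta\in\{1,-1\}^S$. A subset $C$ of a fibre is \emph{$\eta$-collapsible} if there is a word $w$ such that $|C\cdot w|\leq1$ under $\Phi_\eps$ for every $\eps$ extending $\eta$. Let $\mu(\eta)$ be the largest weight of an $\eta$-collapsible set. Singletons are collapsible, so
\begin{equation}\label{eq:single}
\mu(\eta)\geq\wt(\{v\})\qquad\text{for all } v\in F.
\end{equation}
By Lemmas \ref{lem:blocks}(iii) and \ref{lem:Friedman},
\begin{equation}\label{eq:mu}
\mu(\eta)\leq 1/d_\eps\qquad\text{for all $\eps$ extending $\eta$.}
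\end{equation}

\begin{lemma}\label{lem:step}
Suppose that $S\neq F$. Then there are a non-empty set $X\subseteq F\setminus S$ and an extension $\eta'$ of $\eta$ to $S\cup X$ such that
\begin{enumerate}[(i)]
\item $\mu(\eta')\geq\mu(\eta)+\frac12\wt(X)$;
\item for each $v\in X$, the restriction $\eta''$ of $\eta'$ to $(S\cup X)\setminus\{v\}$ satisfies
\[\mu(\eta'')\geq\mu(\eta)+\tfrac12\wt(X)-\wt(\{v\}).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\mu=\mu(\eta)$, and let $\cC$ be the family of $\eta$-collapsible sets of weight $\mu$. Fix an extension $\eps$ of $\eta$ to $F$, and compute preimages with respect to $\Phi_\eps$. If $C\in\cC$ and $e\notin\{a,b\}$, then $Ce^{-1}$ does not depend on the choice of $\eps$. It is therefore $\eta$-collapsible, and has weight at most $\mu$.

For $C\in\cC$ contained in $V_J$, define
\[X(C)=\{u\in F\setminus S\mid\text{exactly one of $x_u,y_u$ lies in $C$}\},\]
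and put $C_a=Ca^{-1}\setminus X(C)$ and $C_b=Cb^{-1}\setminus X(C)$. The sets $C_a$ and $C_b$ do not depend on $\eps$, and are $\eta$-collapsible. Each vertex of $X(C)$ lies in exactly one of $Ca^{-1}$ and $Cb^{-1}$. Since $p_a=p_b$, equation \eqref{eq:average} gives
\begin{equation}\label{eq:split}
\wt(C_a)+\wt(C_b)+\wt(X(C))=\wt(Ca^{-1})+\wt(Cb^{-1})\geq2\mu.
\end{equation}

We claim that $X(C)\neq\emptyset$ for some $C$. Suppose not. Then the preimage of a member of $\cC$ under any edge is $\eta$-collapsible, and by \eqref{eq:average} it belongs to $\cC$. So $\cC$ is closed under preimages. Take $C\in\cC$ and a minimal word $w$ whose image meets $C$. The set $Cw^{-1}$ is a non-empty union of blocks of $w$. It is also contained in a block, so it is a block by Lemma \ref{lem:blocks}(ii). By Lemma \ref{lem:blocks}(iv), every block of $\Phi_\eps$ belongs to $\cC$. For $v\in F\setminus S$, it follows that no block contains exactly one of $x_v,y_v$. These vertices then form a stable pair, contrary to rigidity. The claim is proved.

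Choose $C$ with $X=X(C)\neq\emptyset$. By \eqref{eq:split} there is $c\in\{a,b\}$ with $\wt(C_c)\geq\mu-\frac12\wt(X)$. Define $\eta'$ on $X$ so that, at each $u\in X$, the edge that enters $C$ receives the label $c$. Then $C_c\cup X$ is $\eta'$-collapsible, and $(C_c\cup X)\setminus\{v\}$ is $\eta''$-collapsible. Both inequalities follow.
\end{proof}

\begin{proposition}\label{prop:greedy}
There are adjacent sign vectors $\eps,\eps'$ such that $d_\eps$ and $d_{\eps'}$ are both at most $2/\wt(F)$.
\end{proposition}

\begin{proof}
Start from $S=\emptyset$ and apply Lemma \ref{lem:step} until $S=F$. The sets $X$ obtained partition $F$. Choose $v$ in the last of them. Use item (i) at all steps but the last, and item (ii) at the last. This gives $\eta''\in\{1,-1\}^{F\setminus\{v\}}$ with
\[\mu(\eta'')\geq\mu(\emptyset)+\tfrac12\wt(F)-\wt(\{v\})\geq\tfrac12\wt(F),\]
where the second inequality is \eqref{eq:single}. Now apply \eqref{eq:mu} to the two extensions of $\eta''$.
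\end{proof}

\begin{theorem}\label{thm:many}
Let $G\to H$ be a right resolver. If the forks over some bundle of $H$ have total weight greater than $2/3$, then $G$ has a proper synchronizing factor. In particular, a minimal graph without parallel edges is bunchy.
\end{theorem}

\begin{proof}
Suppose that $G$ is minimal. By Remark \ref{rem:choose} there is a rigid triple with $\wt(F)>2/3$. Proposition \ref{prop:greedy} gives two adjacent switchings of degree less than $3$. By Lemma \ref{lem:two} both have degree $2$, contradicting Proposition \ref{prop:adjacent}.

If $G$ has no parallel edges and $(I,J)$ is a bundle of $M(G)$, then every vertex of $V_I$ is a fork, and the forks have weight $1$. This proves the last assertion.
\end{proof}

\section{A bound on the degree}

The bunchy factor conjecture asks for a right resolver $G\to B(G)$ of degree $1$. Here we bound the least degree in terms of the speed at which the random walk on $G$ forgets its starting point.

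Let $\Phi:G\to H$ be a right resolver. Let $(X_s)_{s\geq0}$ be the stationary simple random walk on $G$, and put $Y_s=\Phi(X_s)$. For a sequence $y=(y_0,\ldots,y_t)$ of consecutive vertices of $H$ and $u\in V_{y_0}$, let $P_y(u,\cdot)$ be the distribution of $u\cdot w$, where $w$ is chosen uniformly among the words with vertex sequence $y$. Put
\[\pi_y=\sum_{u\in V_{y_0}}\wt(\{u\})P_y(u,\cdot).\]
Thus, with $Y=(Y_0,\ldots,Y_t)$, the measure $P_Y(X_0,\cdot)$ is the law of $X_t$ given $X_0$ and $Y$, while $\pi_Y$ is the law of $X_t$ given $Y$ alone.

\begin{definition}
An integer $t\geq1$ is a \emph{mixing time} for $\Phi$ if
\[\mathbb{E}\,\bigl\|P_Y(X_0,\cdot)-\pi_Y\bigr\|_{\mathrm{TV}}\leq\tfrac14.\]
\end{definition}

This condition depends only on the vertex map of $\Phi$.

\begin{lemma}\label{lem:mixing}
If $\Phi$ has degree at least $2$ and $t$ is a mixing time for $\Phi$, then the forks over some bundle of $H$ have weight at least $1/(2t)$.
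\end{lemma}

\begin{proof}
Let $\beta$ be the largest weight of the set of forks over a bundle, with $\beta=0$ if there are no bundles. Given $Y_s$ and $Y_{s+1}$, the vertex $X_s$ is distributed according to the weights on its fibre. So, with probability at least $1-t\beta$, there is no $s<t$ for which $X_s$ is a fork over $(Y_s,Y_{s+1})$. On this event $P_Y(X_0,\cdot)$ is a point mass.

On the other hand, $\pi_y(C)$ is an average of the numbers $\wt(Cw^{-1})$. By Lemmas \ref{lem:blocks}(iv) and \ref{lem:Friedman}, it is at most $1/2$ when $C$ is a block. Every vertex lies in a block, so $\pi_y$ has distance at least $1/2$ from every point mass. Hence $\frac12(1-t\beta)\leq\frac14$.
\end{proof}

\begin{theorem}\label{thm:degree}
Let $t$ be a mixing time for a right resolver $\Phi:G\to H$. Then there is a right resolver $G\to H$ with the same vertex map and with degree at most $4t$.
\end{theorem}

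\begin{proof}
Consider the pairs formed by a synchronizer $\Psi:G\to K$ and a right resolver $\Theta:K\to H$ such that $\Theta\circ\Psi$ has the vertex map of $\Phi$. Choose one in which $K$ has as few vertices as possible. By Theorem \ref{thm:Mac}(i) and (ii), every right resolver $\Theta':K\to H$ with the vertex map of $\Theta$ has trivial stability.

The degree of $\Theta'\circ\Psi$ is at most the degree $d$ of $\Theta'$. Indeed, after a minimal word for $\Theta'$ is applied, the image of a fibre of $G$ lies over $d$ vertices of $K$. This remains so under further words, and by Theorem \ref{thm:Mac}(ii) any two vertices over the same vertex of $K$ can be merged. We may therefore assume that $\Theta$ has degree at least $2$.

The map $\Psi$ carries the stationary walk on $G$ to that on $K$, and does not increase total variation distances. So $t$ is a mixing time for $\Theta$. By Lemma \ref{lem:mixing} and Remark \ref{rem:choose}, there is a rigid triple on $K$, with the vertex map of $\Theta$, such that $\wt(F)\geq1/(2t)$. By Proposition \ref{prop:greedy}, one of its switchings $\Theta'$ has degree at most $4t$.
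\end{proof}

\begin{corollary}
Let $t$ be a mixing time for a right resolver $G\to B(G)$. Suppose that the weights of the vertices in some fibre are integer multiples of $1/N$, where $N$ has no prime factor less than or equal to $4t$. Then $B(G)\leq_S G$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:Friedman}, the degree of the right resolver given by Theorem \ref{thm:degree} divides $N$. Hence it is $1$.
\end{proof}

\section{Graphs with few forks}

We now show that a minimal graph $G$ has no triple with $1\leq|F|\leq4$. Suppose that it has one. Among all such triples $(\Phi,a,b)$ on $G$, choose one for which the target $H$ of $\Phi$ has the largest number of vertices. This choice is kept until the proof of Proposition \ref{prop:five} is complete. Put $n=|F|$.

By a \emph{family} we mean a choice $\cN=(\cN_L)$ of a vector space of real functions on $V_L$ for each vertex $L$ of $H$. For a function $g$ on $V_{t(e)}$, let $e^*g$ be the function $u\mapsto g(u\cdot e)$. A family is \emph{$\eps$-invariant} if it is preserved by all the maps $e^*$ computed with respect to $\Phi_\eps$.

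For a function $g$ on $V_J$, define a function $\Delta g$ on $V_I$ by
\[\Delta g(u)=g(x_u)-g(y_u).\]
It vanishes outside $F$, and we identify such functions with elements of $\mathbb{R}^F$. With respect to $\Phi_\eps$ we have
\begin{equation}\label{eq:difference}
a^*g-b^*g=\eps\,\Delta g,
\end{equation}
the product being pointwise. The map $a^*+b^*$ does not depend on $\eps$, and neither do the maps $e^*$ with $e\notin\{a,b\}$.

\begin{lemma}\label{lem:constant}
Let $\cN$ be an $\eps$-invariant family. If there is $v\in F$ such that $\Delta g(v)=0$ for all $g\in\cN_J$, then every function in $\cN$ is constant on its fibre.
\end{lemma}

\begin{proof}
For $u,u'\in V_L$, write $u\equiv u'$ if $g(u)=g(u')$ for all $g\in\cN_L$. This is a congruence for $\Phi_\eps$, and $x_v\equiv y_v$. Let $\Psi:G\to G/{\equiv}$ be the quotient map. The edges $a'=([v],a)$ and $b'=([v],b)$ are distinct and parallel, and
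\[F(\Psi,a',b')=F\cap[v]\]
has between one and four elements. By the choice of $H$, the quotient has no more vertices than $H$. So the classes of $\equiv$ are the fibres.
\end{proof}

Let $\cK^\eps$ be the family spanned by the indicator functions of the blocks of $\Phi_\eps$. By Lemmas \ref{lem:blocks}(iv) and \ref{lem:Friedman}, it is $\eps$-invariant, and $\wt(e^*g)=\wt(g)$ for all of its members $g$. Define
\[Z_\eps=\{\eps\,\Delta g\mid g\in\cK^\eps_J\}.\]
By \eqref{eq:difference}, this space is contained in $\cK^\eps_I$ and in the space
\[W=\{z\in\mathbb{R}^F\mid\wt(z)=0\},\]
which has dimension $n-1$. It is spanned by functions with values in $\{0,1,-1\}$. Since $\Phi_\eps$ has trivial stability, for each $v\in F$ some member of $Z_\eps$ is non-zero at $v$.

\begin{lemma}\label{lem:disjoint}
If $\eps$ and $\eps'$ are adjacent, then $Z_\eps\cap Z_{\eps'}=0$.
\end{lemma}

\begin{proof}
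Let $v$ be the vertex at which they differ, and let $\cN=\cK^\eps\cap\cK^{\eps'}$. For $g\in\cN_J$ we have $\wt(\eps\,\Delta g)=0=\wt(\eps'\Delta g)$. Subtracting, we find $\Delta g(v)=0$. Therefore $a^*g$ is the same for $\Phi_\eps$ and $\Phi_{\eps'}$, and so is $b^*g$. It follows that $\cN$ is $\eps$-invariant, and Lemma \ref{lem:constant} applies. A member of $Z_\eps\cap Z_{\eps'}$ lies in $\cN_I$, so it is constant on $V_I$. It has weight $0$, so it vanishes.
\end{proof}

The next lemma uses Sperner's theorem in the same way as Erd\H{o}s's solution of the Littlewood--Offord problem \cite{Er}.

\begin{lemma}\label{lem:count}
There are at most $\binom{n}{\lfloor n/2\rfloor}$ sign vectors $\eps$ with $\dim Z_\eps=1$.
\end{lemma}

\begin{proof}
If $\dim Z_\eps=1$, then $Z_\eps$ is spanned by a function with values in $\{0,1,-1\}$ that vanishes nowhere on $F$. So $Z_\eps$ contains exactly two elements of
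\[\Omega=W\cap\{1,-1\}^F.\]
The sets $\chi^{-1}(1)$, with $\chi\in\Omega$, all have the same weight. They form an antichain of subsets of $F$, and hence $|\Omega|\leq\binom{n}{\lfloor n/2\rfloor}$. It remains to show that each $\chi\in\Omega$ spans $Z_\eps$ for at most two vectors $\eps$.

Let $\cN$ be the smallest family that contains $\chi$ and is preserved by $a^*+b^*$ and by the maps $e^*$ with $e\notin\{a,b\}$. It depends only on $\chi$. If $\Delta$ vanished on $\cN_J$, then $a^*=b^*=\frac12(a^*+b^*)$ on $\cN_J$, and $\cN$ would be invariant. By Lemma \ref{lem:constant}, $\chi$ would be constant on $V_I$, which is impossible for a non-zero function of weight $0$. We can thus fix $g\in\cN_J$ with $\Delta g\neq0$, independently of $\eps$.

Now suppose that $\chi$ spans $Z_\eps$. Then $\cN\subseteq\cK^\eps$, so $\eps\,\Delta g$ is a non-zero multiple of $\chi$. This forces $\eps=\pm\chi\operatorname{sign}(\Delta g)$.
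\end{proof}

\begin{proposition}\label{prop:five}
If $G$ is minimal, then every set $F(\Phi,a,b)$ is empty or has at least five elements.
\end{proposition}

\begin{proof}
We continue with the triple chosen above. All the spaces $Z_\eps$ are non-zero. By Lemma \ref{lem:disjoint}, adjacent vectors satisfy
\[2\leq\dim Z_\eps+\dim Z_{\eps'}\leq n-1\leq3.\]
So $n\in\{3,4\}$, and one of the two spaces has dimension $1$. The sign vectors can be divided into $2^{n-1}$ adjacent pairs, and Lemma \ref{lem:count} gives
\[2^{n-1}\leq\binom{n}{\lfloor n/2\rfloor}.\]
This is false for $n=3$ and for $n=4$.
\end{proof}

\begin{theorem}\label{thm:few}
Let $G$ be a strongly connected graph with at most four full forks over each bundle of $M(G)$. Then $B(G)\leq_S G$, and $G$ has a unique minimal synchronizing factor.
\end{theorem}

\begin{proof}
Let $K$ be a minimal synchronizing factor of $G$, so that $M(K)=M(G)$. Every vertex of $G$ above a full fork of $K$ is a full fork over the same bundle. Hence $K$ also has at most four full forks over each bundle.

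Suppose that $K$ has a fork over some bundle. Let $F$ be the set of full forks over this bundle if there are any, and a set consisting of one fork otherwise. By Remark \ref{rem:choose}, $F$ comes from a triple on $K$. Since $1\leq|F|\leq4$, this contradicts Proposition \ref{prop:five}. So $K$ is bunchy, and Theorem \ref{thm:Mac}(iii) and (iv) give the result.
\end{proof}

\begin{corollary}
Let $G$ be a strongly connected graph without parallel edges, each of whose proper factors has at most four full forks over each bundle of $M(G)$. Then both conjectures hold for $G$. This applies in particular if $G$ has no parallel edges and no proper factor other than $M(G)$.
\end{corollary}

\begin{proof}
Let $K$ be a minimal synchronizing factor of $G$. If $K=G$, then it is bunchy by Theorem \ref{thm:many}. Otherwise it is bunchy by the proof of Theorem \ref{thm:few}.
\end{proof}

\begin{remark}
By Theorem \ref{thm:many} and Proposition \ref{prop:five}, a counterexample to either conjecture would have a minimal synchronizing factor $K$ of the following kind: $K$ has forks, and over every bundle with a fork there are at least five full forks, while all the forks together have weight at most $2/3$. We do not know how to exclude such graphs.
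\end{remark}

\section{An example}

We finish with a graph to which Theorem \ref{thm:few} applies, whose only bundle has two edges, and which has a non-synchronizing right resolver onto $B(G)$ with trivial stability.

\begin{example}
Let $M$ have vertices $I,J,L$ and edges
\[a,b:I\to J,\qquad c:J\to I,\qquad e:J\to L,\qquad f:L\to I.\]
The graph $M$ has no proper factor. Indeed, $L$ is its only vertex of out-degree $1$, and $J$ has an edge to $L$ while $I$ does not.

Let $V_I$ and $V_J$ be copies of $\mathbb{Z}/2\times\mathbb{Z}/2$, and let $V_L$ be a copy of $\mathbb{Z}/2$. Define a graph $G$ and a right resolver $\Phi:G\to M$ by
\begin{gather*}
(p,i)\cdot a=(0,i),\qquad (p,i)\cdot b=(1,i+p),\qquad (p,i)\cdot c=(p,i),\\
(p,i)\cdot e=i+p,\qquad i\cdot f=(0,i).
\end{gather*}
The graph $G$ is strongly connected and $M(G)=M$. A bunchy factor of $G$ must identify $u\cdot a$ with $u\cdot b$ for every $u\in V_I$. This identifies all of $V_J$, and then all of $V_I$ and all of $V_L$. So $B(G)=M$.

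All four vertices of $V_I$ are full forks, and $M$ is not a cycle of bunches. There is no bi-resolver $G\to M$, because the fibres have different sizes. Thus $G$ belongs to none of the classes treated in \cite{Mac,Mor}.

The involution $i\mapsto i+1$ commutes with the action of words, and $|V_I\cdot a|=2$. So $\Phi$ has degree $2$, and its minimal images are the orbits of the involution. Any two distinct vertices of $V_I$ are sent to such an orbit by $a$ or by $b$. Using $c$, the same follows for $V_J$, and $V_L$ is itself an orbit. Hence $\Phi$ has trivial stability.

Theorem \ref{thm:few} shows that $M\leq_S G$. In this case one can exhibit a synchronizer. Exchange $a$ and $b$ at the vertex $(1,1)$, so that $(1,1)\cdot a=(1,0)$ and $(1,1)\cdot b=(0,1)$. Then
\[V_I\xrightarrow{\ acac\ }\{(0,0),(0,1)\}\xrightarrow{\ bc\ }\{(1,0),(1,1)\}\xrightarrow{\ ac\ }\{(0,0),(1,0)\}\xrightarrow{\ a\ }\{(0,0)\}.\]
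\end{example}

\end{document}
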